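\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage[tbtags]{amsmath}
\usepackage[colorlinks]{hyperref}
\biboptions{compress}

\newcommand{\head}[1]{\par\vspace*{10pt}\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\square$\par\vspace*{8pt}}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}

\begin{document}

\begin{frontmatter}

\title{An optimal quantum algorithm for the linear structures of Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, the number of quantum queries needed to
approximate the linear structures of an arbitrary Boolean function of $n$
variables. For every error $2^{1-n}\le\epsilon\le1/4$ it is
$\Theta(\log(\epsilon2^n)/\sqrt\epsilon)$. The algorithm of Li and Yang uses
$O(n/\epsilon)$ queries, and the best later bound is $O(n/\sqrt\epsilon)$. Our
algorithm combines the Bernstein-Vazirani algorithm with a step that learns the
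function on one coset, and it needs $O(n^2)$ further operations per query. In
particular, it finds all exact linear structures of any function with
$O(2^{n/2})$ queries. The matching lower bound holds already for deciding whether
the relative differential uniformity is $1$ or at most $1-\epsilon$. As
consequences, Simon's problem without a promise has query complexity
$\Theta(2^{n/2})$, and Chen's $O(k/\sqrt\epsilon)$ tester for Fourier dimension
$k$ is optimal in $k$ and $\epsilon$ jointly whenever $\epsilon\ge2^{-ck}$ for a
fixed $c<1$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A linear structure of a Boolean function is a direction in which its derivative
is constant. Such directions, and those in which the derivative is nearly
constant, are weaknesses of a cryptographic function \cite{Lai}. Simon's
algorithm \cite{Simon} finds a period quickly, but its analysis assumes that the
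function has no other collisions. Li and Yang \cite{LY} made no assumption. They
showed that repeating the Bernstein-Vazirani algorithm \cite{BV} approximates the
linear structures of any function $f$ of $n$ variables. They also showed that
$O(n/\epsilon)$ queries rule out nonzero linear structures when the relative
differential uniformity $\delta_f$ is at most $1-\epsilon$. Related sampling
algorithms occur in property testing \cite{BFNR,FMSS} and in attacks on symmetric
ciphers \cite{KLLN,XY}.

Recently the dependence on $\epsilon$ was improved by amplifying the samples that
lie outside the span of the earlier ones, an idea that goes back to Brassard and
H{\o}yer \cite{BH}. In this way Chen \cite{Chen} tests Fourier dimension $k$ with
$O(k/\sqrt\epsilon)$ queries. Liu, Carrasco, Eisert and Bellante \cite{LCEB} find
the symmetry subgroup $H\le G$ of a quantum state, for abelian $G$ and gap
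$\epsilon$, with $O(\log|G/H|/\sqrt\epsilon)$ calls to its preparation unitary.
For linear structures this method gives $O(n/\sqrt\epsilon)$ queries in the worst
case, and $O(n2^{n/2})$ for the exact problem. A matching lower bound is proved
in \cite{LCEB} for general preparation unitaries, but it does not apply to the
more structured oracle of a Boolean function. For that oracle, the lower bounds
known to us are $\Omega(n)$, from Simon's problem \cite{KNP,Chen}, and
$\Omega(1/\sqrt\epsilon)$, from search \cite{BBBV}.

In this paper we improve both the upper and the lower bound, and we show that the
query complexity is
\begin{equation}\label{eq:main}
\Theta\!\left(\frac{\log(\epsilon2^n)}{\sqrt\epsilon}\right),
\qquad 2^{1-n}\le\epsilon\le\frac14 .
\end{equation}
The upper bound (Theorem 3) is asymptotically smaller than $n/\sqrt\epsilon$
whenever $\epsilon2^n=2^{o(n)}$. At the smallest $\epsilon$ it saves the whole
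factor $n$, so that finding all linear structures exactly costs only a constant
factor more than one Grover search (Theorem 4). The lower bound (Theorem 5) shows
that for $\epsilon\ge2^{-cn}$, with $c<1$ fixed, the two earlier lower bounds
multiply to give $\Omega(n/\sqrt\epsilon)$.

We first extend the relation of \cite{LY} between derivatives and the Walsh
spectrum from vectors to subspaces and their cosets. Then we give the algorithm
and analyse it. Last, we prove the lower bound. That proof uses Zhandry's
recording of quantum queries \cite{Zha}, in its form for biased bits
\cite{CMSZ,HM}, and a hybrid argument in the manner of \cite{BBBV}. The new
ingredients are the coset step of the algorithm, and a map that folds the record
of a random function into the record of a periodic one.

\section{Preliminaries}

\subsection{Linear structures and their approximation}

Let $n\ge2$ and $N=2^n$. We write $\mathfrak B_n$ for the set of functions
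$F_2^n\to F_2$, and $\oplus$ for addition in $F_2^n$. The symbol $\log$ means
$\log_2$. A query to $f$ is the unitary
$|x,b\rangle\mapsto|x,b+f(x)\rangle$. For $f\in\mathfrak B_n$ and $a\in F_2^n$,
put
\begin{equation}
\Delta_f(a)=\Pr_x[f(x\oplus a)\ne f(x)],\qquad
d_f(a)=\min\{\Delta_f(a),\,1-\Delta_f(a)\},
\end{equation}
where $x$ is uniform in $F_2^n$.

\head{Definition 1} The vector $a$ is a linear structure of $f$ if $d_f(a)=0$,
and a period of $f$ if $\Delta_f(a)=0$. The linear structures form a subspace
$U_f$, and the periods form a subspace $U_f^0\subseteq U_f$.

\head{Definition 2} The relative differential uniformity of $f$ is
$\delta_f=1-\min_{a\ne0}d_f(a)$.

\head{Definition 3} A subspace $A\subseteq F_2^n$ is an $\epsilon$-approximation
of $U_f$ if $U_f\subseteq A$ and $d_f(a)<\epsilon$ for every $a\in A$.

\vspace*{10pt}
An $\epsilon$-approximation is $\{0\}$ when $\delta_f\le1-\epsilon$, and it is
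not $\{0\}$ when $\delta_f=1$. So it distinguishes these two cases. The points
$x$ and $x\oplus a$ are counted together in $\Delta_f(a)$, so $d_f(a)$ is a
multiple of $2/N$. Hence the only $2^{1-n}$-approximation of $U_f$ is $U_f$
itself.

\head{Definition 4} The Walsh spectrum of $f$ is
$S_f(w)=N^{-1}\sum_x(-1)^{f(x)+w\cdot x}$.

\vspace*{10pt}
Parseval's relation gives $\sum_wS_f^2(w)=1$. We start from the following result.

\head{Theorem A \cite[Theorem 1]{LY}} For all $f\in\mathfrak B_n$ and
$a\in F_2^n$,
\begin{equation}
\Delta_f(a)=\sum_{w\cdot a=1}S_f^2(w).
\end{equation}

\subsection{The Bernstein-Vazirani algorithm and amplitude amplification}

With one query and $O(n)$ gates, the Bernstein-Vazirani circuit prepares the
state $\sum_wS_f(w)|w\rangle$. A measurement then returns $w$ with probability
$S_f^2(w)$.

\head{Theorem B \cite{BHMT}} Let $\mathcal C$ be a unitary circuit with
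$\mathcal C|0\rangle=\sin\theta\,|\mathrm{good}\rangle+
\cos\theta\,|\mathrm{bad}\rangle$, where the two unit vectors are supported on
the good and on the bad outcomes. Then $\ell$ amplification steps produce
$\sin((2\ell+1)\theta)|\mathrm{good}\rangle+
\cos((2\ell+1)\theta)|\mathrm{bad}\rangle$. Each step uses $\mathcal C$,
$\mathcal C^{-1}$, a reflection about $|0\rangle$ and a reversible test for good
outcomes.

\vspace*{10pt}
We use it through two standard lemmas, which are proved in the appendix. The
first is essentially due to Boyer, Brassard, H{\o}yer and Tapp \cite{BBHT}.

\head{Lemma 1} For $0<\lambda\le1$ there is a procedure, which we call a
\emph{trial with threshold $\lambda$}, that uses $\mathcal C^{\pm1}$ and the test
$O(1/\sqrt\lambda)$ times. It either fails or returns a good outcome of nonzero
amplitude in $\mathcal C|0\rangle$. If $\sin^2\theta\ge\lambda$, it succeeds with
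probability at least $1/4$.

\head{Lemma 2} Let $R(r,\beta)=\lceil8r+32\ln(1/\beta)\rceil$. Consider
$R(r,\beta)$ successive trials, and a condition that stays true once it is true.
Suppose that each trial which starts while the condition is false succeeds with
probability at least $1/4$, whatever happened before. Then, with probability at
least $1-\beta$, the condition holds at the end or at least $r$ trials succeed.

\section{The relationships between subspaces, cosets and the Walsh spectrum}

Fix $g\in\mathfrak B_n$. For a subspace $A$, let
$A^\perp=\{w\mid w\cdot a=0\text{ for all }a\in A\}$ and
\begin{equation}
m(A)=\sum_{w\notin A^\perp}S_g^2(w).
\end{equation}
This is the probability that a Bernstein-Vazirani sample of $g$ excludes some
vector of $A$. Clearly $m(\{0\})=0$, and $m(A)$ cannot increase when $A$ shrinks.

\head{Theorem 1} Let $A$ be a subspace.

(i) We have $\Delta_g(a)\le m(A)$ for every $a\in A$, and the mean of $\Delta_g$
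over $A$ is $m(A)/2$.

(ii) If $S_g(w)\ne0$, then $w$ is orthogonal to $U_g^0$. If $S_g(0)\ne0$, then
$U_g=U_g^0$.

\head{Proof of Theorem 1} A vector $w\in A^\perp$ satisfies $w\cdot a=1$ for no
$a\in A$. Every other $w$ satisfies it for exactly half of the $a\in A$. So (i)
follows from Theorem A. If $\Delta_g(a)=0$, Theorem A shows that $S_g(w)=0$
whenever $w\cdot a=1$. If $S_g(0)\ne0$, it shows that
$\Delta_g(a)\le1-S_g^2(0)<1$ for every $a$. This proves (ii).\done

One sample can only halve $A$, even when it was expensive to obtain because
$m(A)$ is small. The next theorem shows that, in exactly this situation, one
coset on which $g$ is not constant cuts $A$ down to at most $Nm(A)/2$ vectors.

\head{Theorem 2} Let $A\supseteq U_g^0$ be a subspace and let $C$ be a coset of
$A$.

(i) The function $g$ takes its most frequent value on $C$ at all but at most
$Nm(A)/2$ points of $C$.

(ii) For nonempty $L\subseteq C$, the set $A_L=\{a\in A\mid L\oplus a=L\}$ is a
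subspace with $|A_L|\le|L|$. If $L=\{y\in C\mid g(y)=b\}$ for some $b$, then
$U_g^0\subseteq A_L$.

\head{Proof of Theorem 2} Let $\rho_b$ be the fraction of $C$ on which $g=b$.
Choose $x\in F_2^n$ and $a\in A$ uniformly. Given that $x\in C$, the points $x$
and $x\oplus a$ are independent and uniform in $C$. By Theorem 1,
\begin{equation}
\frac{m(A)}2=\Pr_{x,a}[g(x)\ne g(x\oplus a)]
\ge\frac{|C|}N\Big(1-\sum_b\rho_b^2\Big)
\ge\frac{|C|}N\Big(1-\max_b\rho_b\Big),
\end{equation}
which is (i). The set $A_L$ is closed under $\oplus$, and $y\oplus A_L\subseteq L$
for $y\in L$, so $|A_L|\le|L|$. A period of $g$ lies in $A$. It therefore
preserves both $C$ and the value of $g$, and (ii) follows.\done

\section{The quantum algorithm for the linear structures}

The algorithm keeps a basis of a candidate subspace $A$, and works in stages.
Stage $j$ brings $m(A)$ below $\mu=2^{-j}$. Put $K=\mu N$. The first $O(\log K)$
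samples make $A$ so small that we can afford to list the rare values of $g$ on a
coset. Theorem 2 then leaves at most $K$ candidates, and $O(\log K)$ further
samples deal with them. Thus a stage needs $O(\log K)$ samples in place of $n$.

\subsection{The quantum algorithm}

\head{Algorithm 1} The inputs are an oracle for $f\in\mathfrak B_n$, an error
$2^{1-n}\le\epsilon\le1/2$ and a failure probability $0<\eta\le1/3$.

\begin{enumerate}
\item[1.] Run the Bernstein-Vazirani algorithm on $f$ once, and call the result
$w_0$. Set $g(x)=f(x)+w_0\cdot x$, $A:=F_2^n$ and $J=\lceil\log(1/\epsilon)\rceil$.

\item[2.] For $j=1,\dots,J$, set $\mu=2^{-j}$, $\kappa=n-j$, $K=2^\kappa$ and
$\beta=\eta/(5K)$, and do the following.
\begin{enumerate}
\item[2.1.] Run $\mathrm{Cut}(5\kappa)$.

\item[2.2.] If $2K<|A|\le N/K^5$, do (a)--(c).

(a) Make $R(1,\beta)$ trials with threshold $\mu/2$ on a uniform pair
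$(x,a)\in F_2^n\times A$. A pair is good if $g(x)\ne g(x\oplus a)$. If all trials
fail, go to 2.3. Otherwise fix a good pair and put $C=x\oplus A$.

(b) For each of the two values $b\in\{g(x),g(x\oplus a)\}$, start with
$L_b:=\emptyset$ and make $R(K+1,\beta)$ trials with threshold $1/|A|$ on a
uniform point $y\in C$. A point is good if $g(y)=b$ and $y\notin L_b$. Add each
point found to $L_b$, and stop early if $|L_b|=K+1$.

(c) If one of the two lists $L$ has $1\le|L|\le K$, take the first such list and
set $A:=A_L$.

\item[2.3.] Run $\mathrm{Cut}(\kappa+1)$.
\end{enumerate}

\item[3.] Output $w_0$ and a basis of $A$.
\end{enumerate}

\noindent The subroutine $\mathrm{Cut}(r)$ makes $R(r,\beta)$ trials with
threshold $\mu$ on the Bernstein-Vazirani circuit for $g$. An outcome $w$ is good
if $w\notin A^\perp$ for the current $A$. After each success it sets
$A:=\{a\in A\mid w\cdot a=0\}$. This subroutine is the amplified sampling of
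\cite{BH,Chen,LCEB}.

\subsection{The analysis of the algorithm}

\head{Theorem 3} For every $f\in\mathfrak B_n$, with probability at least
$1-\eta$, the output of Algorithm 1 satisfies $U_f\subseteq A$ and
\begin{equation}\label{eq:guar}
\Pr_x[f(x\oplus a)+f(x)\ne w_0\cdot a]<\epsilon\qquad\text{for all }a\in A.
\end{equation}
In particular, $A$ is an $\epsilon$-approximation of $U_f$. The algorithm always
makes at most
\begin{equation}\label{eq:T}
T=O\!\left(\frac{\log(\epsilon2^n)+\log(1/\eta)}{\sqrt\epsilon}\right)
\end{equation}
queries, and uses $O(n^2T)$ other elementary operations and $O(n)$ qubits.

\vspace*{10pt}
The guarantee \eqref{eq:guar} holds for all vectors of $A$ at once, and it gives
the likely value of each derivative.

\head{Proof of Theorem 3} Since $S_g(0)=S_f(w_0)\ne0$, Theorem 1 gives
$U_f=U_g=U_g^0$. It also shows that Cut never removes a vector of $U_f$. The left
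side of \eqref{eq:guar} is $\Delta_g(a)$. Note that $1\le J\le n-1$, so
$\kappa\ge1$ in every stage.

\emph{One stage.} Suppose that a stage starts with $U_f\subseteq A$ and
$m(A)\le2\mu$. We show that, with probability at least $1-5\beta$, it ends with
$U_f\subseteq A$ and $m(A)<\mu$. The stage contains at most five series of
trials. By Lemmas 1 and 2, each series has the following effect with probability
at least $1-\beta$, conditionally on the past.
\begin{itemize}
\item After $\mathrm{Cut}(r)$, either $m(A)<\mu$ or $\dim A$ has dropped by at
least $r$.
\item Step (a) finds a good pair if $m(A)\ge\mu$. Indeed, a uniform pair is good
with probability $m(A)/2$, by Theorem 1.
\item After (b), the list $L_b$ either has $K+1$ points or is the whole set
$\{y\in C\mid g(y)=b\}$.
\end{itemize}
Assume that all these events occur.

Suppose first that (b) is reached. Both values $b$ occur on $C$, and at least one
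of them is not the most frequent value (break a tie arbitrarily). By Theorem 2(i),
that value occurs at most $Nm(A)/2\le K$ times. Hence (c) finds a list $L$ with
$1\le|L|\le K$. Every such list is a whole level set of $g$ on $C$. By
Theorem 2(ii), the new subspace contains $U_f$ and has at most $K$ vectors. So
$U_f\subseteq A$ holds throughout the stage.

If $m(A)<\mu$ after step 2.1, this remains true. Otherwise step 2.1 has lowered
the dimension by at least $5\kappa$, so that $|A|\le N/K^5$. Then either
$|A|\le2K$ already, or step 2.2 is entered, (a) finds a pair and (c) makes
$|A|\le K$. In both cases $\dim A\le\kappa+1$ before step 2.3. After that step,
either $m(A)<\mu$, or $A=\{0\}$ and $m(A)=0$. This proves the claim.

\emph{All stages.} The hypothesis of stage 1 holds because $m(A)\le1$, and the
conclusion of each stage is the hypothesis of the next. The probability that one
of the first $j$ stages fails is at most
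\begin{equation}\label{eq:fail}
\sum_{i=1}^j\eta\,2^{i-n}<\eta\,2^{j+1-n}\le\eta .
\end{equation}
If no stage fails, Theorem 1 gives $\Delta_g(a)\le m(A)<2^{-J}\le\epsilon$ for all
$a$ in the final subspace.

\emph{Queries.} We have $\ln(1/\beta)=O(\kappa+\log(1/\eta))$. So steps 2.1,
2.2(a) and 2.3 make $O((\kappa+\log(1/\eta))/\sqrt\mu)$ queries. When step 2.2 is
entered,
\begin{equation}\label{eq:small}
\sqrt{2K}<\sqrt{|A|}\le\frac1{K^2\sqrt\mu}.
\end{equation}
Step (b) makes $O(K\log(1/\eta))$ trials, each with $O(\sqrt{|A|})$ queries. Thus
it uses only $O(\log(1/\eta)/(K\sqrt\mu))$ queries. The total over all stages is
of order
\begin{equation}
\sum_{j=1}^J\big(n-j+\log(1/\eta)\big)2^{j/2}
=O\Big(\big(n-J+\log(1/\eta)\big)2^{J/2}\Big).
\end{equation}
Since $n-J\le\log(\epsilon N)$ and $2^J<2/\epsilon$, this is \eqref{eq:T}.

\emph{Other operations.} Given a basis of $A$, each of the following takes
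$O(n^2)$ operations on $O(n)$ bits or qubits: preparing the uniform superposition
on a coset of $A$, testing $w\notin A^\perp$, and updating the basis after a
sample. The list $L_b$ is classical, and testing $y\notin L_b$ takes $O(Kn)$
gates. The factor $K$ is absorbed by the factor $1/K$ in the query count of (b).
For (c), fix $y_0\in L$. The only possible members of $A_L$ are the at most $K$
vectors $y_0\oplus y$ with $y\in L$. We test each of them by sorting and then
extract a basis, in $O(nK^2\log K+n^2K)$ operations. This is $O(n^2/\sqrt\mu)$ by
\eqref{eq:small}.\done

Only step 2.2 can lose a true linear structure. If $\epsilon\ge2^{1-5n/6}$, then
$K^6>N$ in every stage and this step is never entered. In that range the
inclusion $U_f\subseteq A$ is certain, as it is in \cite{LY}.

The stages do not depend on $\epsilon$, which only says when to stop. This lets
us decide the exact question without knowing $\delta_f$.

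\head{Theorem 4} Run Algorithm 1 with $\epsilon=2^{1-n}$ and $\eta=1/3$, and halt
as soon as $A=\{0\}$. For every $f$, it outputs $U_f$ with probability at least
$2/3$, using $O(2^{n/2})$ queries and $O(n^22^{n/2})$ other operations. If
$\delta_f<1$, the expected number of queries is
\begin{equation}\label{eq:exp}
O\!\left(\frac{\log\big((1-\delta_f)2^n\big)}{\sqrt{1-\delta_f}}\right).
\end{equation}

\vspace*{10pt}
The corresponding bound in \cite[Theorem 4]{LY} is $O(n/(1-\delta_f))$.

\head{Proof of Theorem 4} The first assertion is Theorem 3. For the second, put
$j=\lceil\log(1/(1-\delta_f))\rceil$, so that $1\le j\le n-1$. The cost of the
first $j$ stages is bounded by \eqref{eq:exp}. If none of them fails, every
$a\in A$ has $d_f(a)<1-\delta_f$. Then $A=\{0\}$ and the algorithm has halted. By
\eqref{eq:fail}, the later stages add at most
$2^{j+1-n}\cdot O(2^{n/2})=O(2^{j/2})$ to the expectation.\done

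The method also finds the periods of functions with several output bits. For
these we define $\Delta_g$ and $U_g^0$ as before.

\head{Corollary 1} Let $g:F_2^n\to F_2^l$ be arbitrary, and let $\epsilon,\eta$
be as in Algorithm 1. With the number of queries in \eqref{eq:T} one can find,
with probability at least $1-\eta$, a subspace $A\supseteq U_g^0$ on which
$\Delta_g<\epsilon$. In particular, $O(2^{n/2})$ queries determine $U_g^0$ with
bounded error.

\head{Proof} Replace the Bernstein-Vazirani circuit by Simon's. It returns $w$
with probability $q(w)=\|N^{-1}\sum_x(-1)^{w\cdot x}|g(x)\rangle\|^2$. Expanding
the square gives $\sum_wq(w)(-1)^{w\cdot a}=1-\Delta_g(a)$. So Theorem A holds
with $2q(w)$ in place of $S_g^2(w)$. With $m(A)=2\sum_{w\notin A^\perp}q(w)$,
Theorem 1(i), the first part of Theorem 1(ii) and Theorem 2 hold with the same
proofs. Run Algorithm 1 directly on $g$, with no sample $w_0$ and with threshold
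$\mu/2$ in Cut. The proof of Theorem 3 applies with $U_g^0$ in place of $U_f$.
The hypothesis $m(A)\le2\mu$ may now fail in stage 1. However, it is used only in
step 2.2, which stage 1 never enters because there $2K=N$.\done

Deciding whether $U_g^0\ne\{0\}$ is the total version of Simon's problem
\cite{AW}. It needs $\Omega(2^{n/2})$ queries by reduction from search, as noted
in \cite{ACG}. Corollary 1 shows that this bound is tight.

\section{The optimality of the algorithm}

\subsection{The lower bound}

\head{Theorem 5} Let $n\ge17$ and $2^{1-n}\le\epsilon\le1/4$. Suppose that a
quantum algorithm distinguishes, with error at most $1/3$, the functions
$f\in\mathfrak B_n$ that have a nonzero period from those with
$\delta_f\le1-\epsilon$. Then it makes $\Omega(\log(\epsilon2^n)/\sqrt\epsilon)$
queries, where the implied constant is absolute.

\vspace*{10pt}
An $\epsilon$-approximation of $U_f$ solves this decision problem, so Theorems 3
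and 5 together give \eqref{eq:main}.

The hard inputs are random functions of small weight. Let $0<p\le1/2$. Under the
distribution $\mathcal D_p$, the values $f(x)$ are independent, and each is $1$
with probability $p$. Under $\mathcal D'_p$, we first choose $s\ne0$ uniformly.
Then $f$ is constant on each pair $\{x,x\oplus s\}$, and the values on the pairs
are independent and equal to $1$ with probability $p$.

\head{Theorem 6} Let a quantum algorithm make $t$ queries. Let $P$ and $P'$ be
the probabilities of a given output under $\mathcal D_p$ and $\mathcal D'_p$. Then
\begin{equation}\label{eq:ind}
\sqrt P\le\sqrt{P'}+\frac{(2t+1)\,e^{2t\sqrt p}}{\sqrt{N-1}} .
\end{equation}

\vspace*{10pt}
We prove Theorem 6 in the next subsection. We also need the following lemma,
whose proof is in the appendix.

\head{Lemma 3} Let $n\ge17$, and let $512/N\le p\le2^{-8}$ or $p=1/2$. Then a
function drawn from $\mathcal D_p$ has $\delta_f\le1-\min\{p,1/4\}$ with
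probability at least $9/10$.

\head{Proof of Theorem 5} Take $p=\max\{\epsilon,512/N\}$ if $\epsilon\le2^{-8}$,
and $p=1/2$ otherwise. Then Lemma 3 applies, $\epsilon\le p\le256\epsilon$ and
$pN\ge512$. Consider the output ``$\delta_f\le1-\epsilon$''. We have
$P\ge\frac9{10}\cdot\frac23$ and $P'\le\frac13$, so $\sqrt P-\sqrt{P'}>1/6$. Put
$u=2t\sqrt p$. Since $2t+1\le(u+1)/\sqrt p\le e^u/\sqrt p$, Theorem 6 gives
$e^{4u}\ge p(N-1)/36\ge pN/72$. Therefore
\begin{equation}
t\ge\frac{\ln(pN/72)}{8\sqrt p}\ge\frac{\ln(pN)}{32\sqrt p}
\ge\frac{\ln(\epsilon N)}{512\sqrt\epsilon},
\end{equation}
where the second inequality uses $pN\ge512$.\done

The Fourier dimension of $f$ is the dimension of the span of
$\{w\mid S_f(w)\ne0\}$. By Theorem A it equals $n-\dim U_f^0$. A tester must
distinguish, with error at most $1/3$, the functions of Fourier dimension at most
$k$ from those that differ from each such function on at least a fraction
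$\epsilon$ of the inputs. Chen \cite{Chen} proved the bounds $O(k/\sqrt\epsilon)$
and $\Omega(k)$ for this task.

\head{Corollary 2} Let $n>k\ge16$ and $2^{-k-1}\le\epsilon\le1/8$. Every tester
for Fourier dimension at most $k$ makes
$\Omega(\log(\epsilon2^{k+2})/\sqrt\epsilon)$ queries. Hence, for fixed $c<1$ and
$2^{-ck}\le\epsilon\le1/8$, the query complexity is $\Theta(k/\sqrt\epsilon)$.

\head{Proof} Given $h\in\mathfrak B_{k+1}$, put $f(x,y)=h(x)$ for
$y\in F_2^{n-k-1}$. If $h$ has a nonzero period, then $f$ has Fourier dimension
at most $k$. Now let $\delta_h\le1-2\epsilon$, and let $f'$ have Fourier
dimension at most $k$. The space $U_{f'}^0$ has codimension at most $k$, so it
contains a vector $(s,0)$ with $s\ne0$. Then
$2\epsilon\le\Delta_h(s)=\Delta_f((s,0))\le2\Pr[f\ne f']$. So a tester solves the
problem of Theorem 5 with $k+1$ variables and gap $2\epsilon$.\done

\subsection{The comparison of random and periodic functions}

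We may assume that the algorithm applies unitaries $W_0,\dots,W_t$ separated by
queries, and measures only at the end. After conjugation by a Hadamard gate, a
query multiplies $|x,b\rangle$ by $(-1)^{bf(x)}$.

Following \cite{Zha,CMSZ,HM}, we keep $f$ in a register with one qubit for each
$x\in F_2^n$. Put
\begin{equation}
|u_0\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle,\qquad
|u_1\rangle=\sqrt p\,|0\rangle-\sqrt{1-p}\,|1\rangle .
\end{equation}
For $X\subseteq F_2^n$, let $|X\rangle$ be the product state with $u_1$ at the
points of $X$ and $u_0$ elsewhere. These states form an orthonormal basis.
Starting the register in $|\emptyset\rangle$ simulates $\mathcal D_p$ exactly.
The query $O$ is the identity if $b=0$. If $b=1$, it acts on qubit $x$, in the
basis $u_0,u_1$, by the unitary matrix
\begin{equation}
Z=\begin{pmatrix}1-2p&\sigma\\ \sigma&2p-1\end{pmatrix},
\qquad\sigma=2\sqrt{p(1-p)} .
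\end{equation}
Let $\psi_0=W_0|0\rangle|\emptyset\rangle$ and $\psi_{i+1}=W_{i+1}O\psi_i$.

For a fixed period $s\ne0$ we do the same with one qubit for each pair
$\bar x=\{x,x\oplus s\}$. The query $O_s$ applies $Z$ to qubit $\bar x$ when
$b=1$, and the resulting states are denoted by $\psi_i^s$. For a family of
vectors $\xi_s$, we use the norm
\begin{equation}
\av{\xi_s}=\Big(\frac1{N-1}\sum_{s\ne0}\|\xi_s\|^2\Big)^{1/2}.
\end{equation}

Define a weight $\Lambda$ and a folding map $\Gamma_s$ by
\begin{equation}
\Lambda|X\rangle=2^{|X|}|X\rangle,\qquad
\Gamma_s|X\rangle=
\begin{cases}
0&\text{if $X$ contains a pair $\{y,y\oplus s\}$},\\
|\{\bar x\mid x\in X\}\rangle&\text{otherwise}.
\end{cases}
\end{equation}
Both act trivially on the registers of the algorithm. Each set of $j$ pairs is
the image of exactly $2^j$ sets $X$, all of size $j$. So the Cauchy-Schwarz
inequality gives
\begin{equation}\label{eq:fold}
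\|\Gamma_s\phi\|\le\|\Lambda^{1/2}\phi\|\qquad\text{for every vector }\phi .
\end{equation}
The next three lemmas show that the weight grows slowly, that folding almost
commutes with a query, and that on average folding can hardly shorten a vector.

\head{Lemma 4} For $0\le i\le t$, we have $\|\Lambda\psi_i\|\le e^{2t\sqrt p}$.

\head{Proof} The operator $\Lambda O\Lambda^{-1}$ is block diagonal in $(x,b)$.
Each block is the identity or acts on one qubit by
\begin{equation}
\begin{pmatrix}1-2p&\sigma/2\\2\sigma&2p-1\end{pmatrix}
=Z+\begin{pmatrix}0&-\sigma/2\\ \sigma&0\end{pmatrix}.
\end{equation}
So its norm is at most $1+\sigma\le e^{2\sqrt p}$. The $W_i$ commute with
$\Lambda$, and $\|\Lambda\psi_0\|=1$.\done

\head{Lemma 5} For every vector $\phi$,
\begin{equation}
\av{(O_s\Gamma_s-\Gamma_sO)\phi}
\le\frac{\|\Lambda\phi\|+\|\Lambda O\phi\|}{\sqrt{N-1}} .
\end{equation}

\head{Proof} Let $Q_s$ project onto the basis states with $x\oplus s\in X$, where
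$x$ is the content of the query register. It commutes with $\Lambda$. It also
commutes with $O$, because $O$ leaves $x$ and qubit $x\oplus s$ unchanged.

We claim that $O_s\Gamma_s$ and $\Gamma_sO$ agree on the basis states with
$x\oplus s\notin X$. This is clear for $b=0$. For $b=1$, put
$X_0=X\setminus\{x\}$. Then $O$ acts by $Z$ on the span of $|X_0\rangle$ and
$|X_0\cup\{x\}\rangle$. If $X_0$ contains a pair, $\Gamma_s$ sends both vectors
to zero. Otherwise neither set contains a pair, since $x\oplus s\notin X_0$.
Their images then differ only in qubit $\bar x$, which is $u_0$ in the first and
$u_1$ in the second, and $O_s$ acts on them by the same matrix $Z$. This proves
the claim.

Consequently $(O_s\Gamma_s-\Gamma_sO)\phi=O_s\Gamma_sQ_s\phi-\Gamma_sQ_sO\phi$.
By \eqref{eq:fold}, its norm is at most
$\|Q_s\Lambda^{1/2}\phi\|+\|Q_s\Lambda^{1/2}O\phi\|$. For given $x$ and $X$, at
most $|X|$ values of $s$ satisfy $x\oplus s\in X$. Since
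$|X|2^{|X|}\le4^{|X|}$, every vector $\xi$ satisfies
$\sum_{s\ne0}\|Q_s\Lambda^{1/2}\xi\|^2\le\|\Lambda\xi\|^2$. Apply this to
$\xi=\phi$ and $\xi=O\phi$, and use the triangle inequality.\done

\head{Lemma 6} For every vector $\phi$,
\begin{equation}\label{eq:pos}
\av{\Gamma_s\phi}^2\ge\|\phi\|^2-\frac{\|\Lambda\phi\|^2}{N-1}.
\end{equation}

\head{Proof} Both sides are additive over the basis states of the algorithm and
over the sizes of $X$. So we may take $\phi=\sum_{|X|=j}\phi(X)|X\rangle$ with
scalar coefficients. The case $j=0$ is clear, so let $j\ge1$. Define a function
on $(F_2^n)^j$ by
\[
\Phi(x_1,\dots,x_j)=\phi(\{x_1,\dots,x_j\})/\sqrt{j!}
\]
if the $x_i$ are distinct, and by $0$ otherwise. Then $\|\Phi\|=\|\phi\|$.

For $I\subseteq\{1,\dots,j\}$, let $\tau_s^I$ be the operator that adds $s$ to
the arguments with index in $I$, and put $B_s=\sum_I\tau_s^I$. The map
$s\mapsto\tau_s^I$ is a unitary representation of $F_2^n$. Hence
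$\sum_{s\in F_2^n}\tau_s^I$ is $N$ times an orthogonal projection, and for
$I=\emptyset$ it is $N$ times the identity. Also $B_0$ is $2^j$ times the
identity. Therefore
\begin{equation}\label{eq:B1}
\sum_{s\ne0}\langle\Phi,B_s\Phi\rangle\ge(N-2^j)\|\phi\|^2 .
\end{equation}

On the other hand, for $s\ne0$,
\begin{equation}
\langle\Phi,B_s\Phi\rangle=\sum_{(c_1,\dots,c_j)}
\Big|\sum_{x_1\in c_1,\dots,x_j\in c_j}\Phi(x_1,\dots,x_j)\Big|^2,
\end{equation}
where each $c_i$ runs over the pairs $\{y,y\oplus s\}$. The terms with distinct
$c_i$ add up to $\|\Gamma_s\phi\|^2$. By the Cauchy-Schwarz inequality, the other
terms add up to at most $2^j\sum|\phi(X)|^2$, where the sum is over the sets $X$
that contain such a pair. A given $X$ contains a pair for at most $\binom j2$
values of $s$. Summing over $s\ne0$ and using \eqref{eq:B1}, we get
\begin{equation}
\sum_{s\ne0}\|\Gamma_s\phi\|^2
\ge\Big(N-2^j-2^j\binom j2\Big)\|\phi\|^2\ge(N-4^j)\|\phi\|^2 .
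\end{equation}
Since $\|\Lambda\phi\|^2=4^j\|\phi\|^2$, this implies \eqref{eq:pos}.\done

\head{Proof of Theorem 6} Put $\gamma=e^{2t\sqrt p}/\sqrt{N-1}$. We have
$\psi_0^s=\Gamma_s\psi_0$, and
\begin{equation}
\psi_{i+1}^s-\Gamma_s\psi_{i+1}
=W_{i+1}\big(O_s(\psi_i^s-\Gamma_s\psi_i)+(O_s\Gamma_s-\Gamma_sO)\psi_i\big).
\end{equation}
The operators $W_{i+1}$ and $O_s$ are unitary, and
$\|\Lambda O\psi_i\|=\|\Lambda\psi_{i+1}\|$. So Lemmas 4 and 5 give, by induction,
\begin{equation}
\av{\psi_t^s-\Gamma_s\psi_t}\le2t\gamma .
\end{equation}
Let $\Pi$ be the projection onto the given output. It acts on the registers of
the algorithm, so it commutes with $\Gamma_s$ and $\Lambda$. Lemma 6 for
$\phi=\Pi\psi_t$, together with Lemma 4, now gives
\begin{equation}
\sqrt P=\|\Pi\psi_t\|\le\av{\Pi\Gamma_s\psi_t}+\gamma
\le\av{\Pi\psi_t^s}+(2t+1)\gamma=\sqrt{P'}+(2t+1)\gamma .
\end{equation}
This is \eqref{eq:ind}.\done

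\section{Conclusions}

The linear structures of a Boolean function can be approximated to error
$\epsilon$ with $O(\log(\epsilon2^n)/\sqrt\epsilon)$ quantum queries, and for
$2^{1-n}\le\epsilon\le1/4$ no algorithm does better in the worst case. The factor
$n$ in the earlier bounds is thus replaced by the logarithm of the number of
inputs on which a derivative may be wrong. For the exact problem this gives
$\Theta(2^{n/2})$ queries and $O(n^22^{n/2})$ operations, whereas the classical
computation through the Walsh transform takes $O(n2^n)$ arithmetic operations.

Two questions remain. First, for $\epsilon<2^{1-5n/6}$ our algorithm may lose a
true linear structure with probability up to $\eta$. We do not know whether the
same number of queries suffices if this is never allowed. Second, our upper bound
does not exploit a large space $U_f$. When $U_f$ has small codimension and all
other vectors have $d_f\ge\epsilon$, the algorithm of \cite{LCEB} can be cheaper,
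and the exact dependence on the codimension for very small $\epsilon$ is open.

\section*{Appendix}

We use the following standard tail bounds for a binomial variable $Y$ with $M$
trials and mean $\nu$ (see \cite{Hoe}):
\begin{gather*}
\Pr[Y\le\nu/2]\le e^{-\nu/8},\qquad
\Pr[Y\ge y]\le(e\nu/y)^y\quad(y\ge\nu),\\
\Pr[|Y-\nu|\ge\alpha M]\le2e^{-2\alpha^2M}\quad(\alpha>0).
\end{gather*}

\head{Proof of Lemma 1} Run $\mathcal C$ once, measure and test the outcome. If
it is bad, let $M$ be the least power of two with $M\ge1/\sqrt\lambda$, and choose
$\ell\in\{0,\dots,M-1\}$ uniformly. Run $\mathcal C$ followed by $\ell$
amplification steps, then measure and test again. By Theorem B, a returned
outcome has nonzero amplitude in $\mathcal C|0\rangle$. If $\sin^2\theta\ge1/2$,
the first run succeeds with probability at least $1/2$. If
$\lambda\le\sin^2\theta\le1/2$, then $\sin2\theta\ge\sqrt\lambda\ge1/M$, taking
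$0\le\theta\le\pi/2$. The second run then succeeds with probability
\[
\frac1M\sum_{\ell=0}^{M-1}\sin^2((2\ell+1)\theta)
=\frac12-\frac{\sin4M\theta}{4M\sin2\theta}\ge\frac14 .
\]
\done

\head{Proof of Lemma 2} Call a trial a hit if it succeeds or if the condition is
true when it starts. Each of the $R=R(r,\beta)$ trials is a hit with conditional
probability at least $1/4$. So the number of hits stochastically dominates a
binomial variable with $R$ trials and mean $R/4$. It is therefore at least
$R/8\ge r$, except with probability $e^{-R/32}\le\beta$. If the condition is
false at the end, then every hit was a success.\done

\head{Proof of Lemma 3} For $a\ne0$, the space $F_2^n$ splits into $N/2$ pairs
$\{x,x\oplus a\}$, and $\Delta_f(a)$ is the fraction of pairs on which $f$ is not
constant. If $p=1/2$, this fraction lies outside $[1/4,3/4]$ with probability at
most $2e^{-N/16}$. A union bound over $a$ finishes this case.

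Now let $512/N\le p\le2^{-8}$. Put $K=pN\ge512$, and let $E=f^{-1}(1)$. By
Chebyshev's inequality, $3K/4\le|E|\le5K/4$ except with probability
$16/K\le1/32$. The number $Y_a$ of pairs contained in $E$ is binomial with mean
$Kp/2$. Since $4ep\le\sqrt p$,
\[
\Pr[Y_a\ge K/8]\le(4ep)^{K/8}\le p^{K/16}.
\]
The probability that this happens for some $a\ne0$ is at most
\[
Np^{K/16}=Kp^{K/16-1}\le K2^{8-K/2}<1/32 .
\]
Outside these two events, $N\Delta_f(a)=2(|E|-2Y_a)$ lies between $K$ and
$5K/2\le N/2$ for every $a\ne0$. Hence $d_f(a)\ge p$ for every $a\ne0$.\done

\end{document}
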